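\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{\normalsize\textbf{$p$-adic volumes and termination of log flops}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
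We reduce the termination of log flops in characteristic zero, in every dimension, to two statements over $\Z_p$: finite generation, and a local lower bound for the $p$-adic volume of a singularity of large index. More generally, these statements imply the termination of any sequence of klt flips with rational boundary on a variety of Calabi--Yau type. The proof uses neither the ACC for minimal log discrepancies nor Special Termination. The result is conditional: we do not prove the two statements.
\end{abstract}

\tableofcontents

\section{Introduction}

Despite the recent progress in the log minimal model program, the following problem remains open in high dimension.

\begin{conj}[Termination of log flips]\label{termination}
There is no infinite sequence of log flips of lc pairs.
\end{conj}

It is open even for flops, that is, for flips on a klt Calabi--Yau pair directed by an effective divisor. This paper does not settle Conjecture \ref{termination}, nor the case of flops. We prove a reduction of the latter to arithmetic.

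\begin{thm}\label{theorem}
Assume Conjectures \ref{fg} and \ref{volume} in dimension $d$. Let $X_1\to Z$ be a contraction of projective varieties in characteristic zero, with $X_1$ $\Q$-factorial of dimension $d$. Suppose that there is a klt pair $(X_1,B_1)$ with $K_{X_1}+B_1\sim_\Q0/Z$. Then, for every klt pair $(X_1,\Delta_1)$ with rational boundary, any sequence of flips$/Z$ with respect to $K_{X_1}+\Delta_1$ terminates.
\end{thm}

There is no assumption on the Kodaira dimension of $(X_1,\Delta_1)$.

\begin{cor}\label{corollary}
Under the same assumptions, for every effective $\Q$-divisor $D_1$ on $X_1$, any sequence of $D_1$-flops$/Z$ of $(X_1,B_1)$ terminates.
\end{cor}

We now state the two conjectures. Models over $\Z_p$ and their volumes are defined in Section 2. The first conjecture is a special case of the expected finite generation of log canonical algebras in mixed characteristic; its analogue in characteristic zero follows from \cite{BCHM}.

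\begin{conj}[Finite generation]\label{fg}
Fix $d$ and a prime $p$ which is sufficiently large in terms of $d$. Let $(\cX,\cB)$ be a model over $\Z_p$ of relative dimension $d$, and let $f\colon\cX\to\cZ$ be a surjective morphism of projective $\Z_p$-schemes with $K_\cX+\cB\sim_\Q0/\cZ$. If $L$ is a Cartier divisor on $\cX$ which is big$/\cZ$, then $\bigoplus_{n\ge0}f_*\cO_\cX(nL)$ is a finitely generated $\cO_\cZ$-algebra.
\end{conj}

The second conjecture is proposed here.

\begin{conj}[Volume and index]\label{volume}
Fix $d$ and a prime $p$ which is sufficiently large in terms of $d$. For every $C>0$ there is $r\in\mathbb N$ with the following property. Let $(\cX,\cB)$ be a model over $\Z_p$ of relative dimension $d$ with generic fibre $X$, and let $x\in X(\Q_p)$. If $\vol(x,\cX,\cB)\le C$, then every $\Q$-Cartier Weil divisor on $X$ has Cartier index at most $r$ at $x$.
\end{conj}

The expectation behind it is that a singularity of large index carries many divisors of bounded log discrepancy, and that each of them contributes a definite amount of volume. Example \ref{example} illustrates this.

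Shokurov \cite{Sh} proved that the ACC and lower semicontinuity for minimal log discrepancies (mld's) imply Conjecture \ref{termination}. Lower semicontinuity is the main theorem of a recent preprint of Landi \cite{L}; the ACC is open. Birkar \cite{B} showed that, in nonnegative Kodaira dimension, one can use instead Special Termination and the ACC for lc thresholds. The latter is now a theorem \cite{HMX}, but Special Termination depends on termination in lower dimensions for pairs of all Kodaira dimensions. Termination for projective lc fourfolds with rational boundary is proved in \cite{O}. Hashizume \cite{H} proved termination in all dimensions for projective klt pairs with big boundary or big log canonical divisor, using the bound on Cartier indices of Han, Qi and Zhuang \cite{HQZ}. Their bound relies on bigness, which is not available in Theorem \ref{theorem}.

We replace bigness by the invariance of $p$-adic volume under crepant birational maps. This goes back to Weil, and was used by Batyrev \cite{Ba} and Wang \cite{W} to compare the Betti numbers of birational minimal models. In their setting one compares two varieties, and so one can choose a prime of good reduction for both. Here a single prime has to serve for infinitely many varieties. Moreover, the volume controls the index only at rational points. We show that, in an infinite sequence of flips, the index is already unbounded at points rational over one fixed finitely generated field. This step is a refinement of Shokurov's argument, and uses Landi's theorem.

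\section{Notations and conventions}

The base field $k$ is algebraically closed of characteristic zero. Boundaries have rational coefficients. We follow \cite{KM,K} for singularities of pairs, and $a(E,X,\Delta)$ denotes the \emph{log} discrepancy of a prime divisor $E$ over $X$. For a scheme point $\eta\in X$, the number $\mld_\eta(X,\Delta)$ is the infimum of $a(E,X,\Delta)$ over the divisors with centre $\overline{\{\eta\}}$.

A \emph{sequence of flips$/Z$} consists of diagrams $X_i\to Z_i\leftarrow X_{i+1}$ over $Z$ of small contractions which are not isomorphisms. Here the $X_i$ are projective and $\Q$-factorial, and $-(K_{X_i}+\Delta_i)$ and $K_{X_{i+1}}+\Delta_{i+1}$ are ample$/Z_i$, where $\Delta_i$ is the birational transform of $\Delta_1$. If $K_{X_1}+B_1\sim_\Q0/Z$, a \emph{sequence of $D_1$-flops$/Z$} is defined in the same way, with $D_i$ in place of $K_{X_i}+\Delta_i$.

Let $P_i\subset X_i$ and $P_i^+\subset X_{i+1}$ be the flipping and flipped loci, and put $a_i(E)=a(E,X_i,\Delta_i)$. By \cite[Lemma 3.38]{KM}, we have $a_i(E)\le a_{i+1}(E)$. The inequality is strict if and only if the centre of $E$ on $X_i$ lies in $P_i$, or equivalently its centre on $X_{i+1}$ lies in $P_i^+$. In this case we say that $E$ \emph{moves at step $i$}.

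We use the following results on mld's.

\begin{thm}\label{lsc}
Let $(X,\Delta)$ be a klt pair of dimension $d$ over $k$.
\begin{enumerate}
\item The function $x\mapsto\mld_x(X,\Delta)$ is lower semicontinuous on the closed points of $X$ \cite[Theorem 1.1]{L}.
\item If $\eta$ is the generic point of a proper subvariety $V$, then $\mld_\eta(X,\Delta)\le d$ \cite[Corollary 1.4]{L}.
\item For a general closed point $x$ of such a $V$, we have $\mld_x(X,\Delta)=\mld_\eta(X,\Delta)+\dim V$ \cite[Proposition 2.1]{A}.
\end{enumerate}
\end{thm}

\begin{defn}
Let $(X,B)$ be a geometrically irreducible projective klt pair over $\Q_p$. A \emph{model} $(\cX,\cB)$ of $(X,B)$ consists of a normal flat projective $\Z_p$-scheme $\cX$ with generic fibre $X$, and the closure $\cB$ of $B$. We require that $\cX_p=\ddiv(p)$ is a prime divisor, that $K_\cX+\cB$ is $\Q$-Cartier, and that $(\cX,\cB+\cX_p)$ is plt. Canonical divisors are taken relative to $\Z_p$.
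\end{defn}

\begin{defn}
Let $(\cX,\cB)$ be a model, and let $K/\Q_p$ be a finite extension with residue field $\mathbb F_q$. We normalise the absolute value so that a uniformiser has absolute value $1/q$, and the Haar measure so that $\cO_K$ has measure $1$. Choose $m$ such that $m(K_\cX+\cB)$ is Cartier.

Let $U$ be the smooth locus of $X\setminus\operatorname{Supp}B$. Each point $y\in U(K)$ has a reduction $\bar y\in\cX_p$. If $\omega$ generates $\cO_\cX(m(K_\cX+\cB))$ at $\bar y$, then the density $|\omega|^{1/m}$ near $y$ does not depend on $\omega$ or $m$. These densities define a measure $\mu_K$ on $U(K)$. For $x\in X(\Q_p)$ we put
$$
\vol(x,\cX,\cB)=\sup_K\mu_K\{y\in U(K)\mid \bar y=\bar x\},
\qquad
\vol(\cX,\cB)=\sup_K\mu_K(U(K)).
$$
\end{defn}

Clearly $\vol(x,\cX,\cB)\le\vol(\cX,\cB)$. The definition also makes sense when $\cB$ has negative coefficients.

Suppose that two such pairs are crepant birational over $\Z_p$. A point of a sufficiently small common open subset extends to an $\cO_K$-point of the normalised graph. Along it, the pullbacks of the two local generators differ by a unit. Since proper subvarieties have measure zero, \emph{crepant birational pairs have the same volume}.

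\section{Proof of the main theorem}

The first lemma is unconditional. Its first step is Shokurov's argument from \cite{Sh}.

\begin{lem}\label{divisor}
For any infinite sequence of flips of projective klt pairs $(X_i,\Delta_i)$, there is a prime divisor $E$ over $X_1$ such that the sequence $a_i(E)$ is bounded and not eventually constant.
\end{lem}

\begin{proof}
Put
$$
\alpha_t=\inf\{a_t(F)\mid \text{$F$ moves at some step $i\ge t$}\}.
$$
The function $a_t$ takes positive values with bounded denominators, so the infimum is attained. The sequence $\alpha_t$ is nondecreasing, and it is bounded by Theorem \ref{lsc}(2). Let $\alpha$ be its limit.

\medskip
Step 1. We show that $\alpha_t<\alpha$ for every $t$. Suppose not. After discarding finitely many flips, we have $\alpha_t=\alpha$ for all $t$. The sequence is defined over a countable field, so in this step we may assume that $k=\mathbb C$.

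For each $t$, take a divisor which attains $\alpha_t$, and the first step $i\ge t$ at which it moves. This gives infinitely many $i$ for which some $F$ with $a_i(F)=\alpha$ moves at step $i$. Fix $e$ such that, for infinitely many of these $i$, the centre of such an $F$ on $X_i$ has dimension $e$.

By Theorem \ref{lsc}(1), the closed points $x\in X_i$ with $\mld_x(X_i,\Delta_i)\le\alpha+e$ form a closed subset $T_i$. The flip identifies $T_i\setminus P_i$ with $T_{i+1}\setminus P_i^+$. The mld at any scheme point of $P_i$ is at least $\alpha$, and the mld at any scheme point of $P_i^+$ is greater than $\alpha$. So Theorem \ref{lsc}(3) gives
$$
\dim(T_{i+1}\cap P_i^+)<e
$$
for every $i$. It also shows that $T_i\cap P_i$ contains a subvariety of dimension $e$ for infinitely many $i$.

For an algebraic set $T$, let $A(T)\subseteq H_{2e}^{\rm BM}(T,\Q)$ be the span of the classes of its closed $e$-dimensional subvarieties. The restriction maps
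$$
A(T_i)\longrightarrow A(T_i\setminus P_i)\longleftarrow A(T_{i+1})
$$
are surjective. The second is injective by the dimension bound. The first has a nonzero kernel for infinitely many $i$, because a subvariety of the projective set $T_i$ has nonzero class. Thus $\dim A(T_i)$ never increases and decreases infinitely often, which is impossible.

\medskip
Step 2. For each $j$, choose a divisor $F_j$ which moves at some step $\ge j$ and satisfies $a_j(F_j)=\alpha_j$. For $j\ge t$ we have
\begin{equation}\label{between}
\alpha_t\le a_t(F_j)\le\alpha_j<\alpha .
\end{equation}
Fix a nonprincipal ultrafilter on $\mathbb N$. We say that a statement holds for \emph{most} $j$ if it holds on a member of this ultrafilter. By \eqref{between}, the numbers $a_1(F_j)$ take finitely many values. Hence there is $c$ such that $a_1(F_j)=c$ for most $j$.

Let $Y\to X_1$ be a projective log resolution. Choose $0<\delta<1$ such that all coefficients of the crepant pullback of $\Delta_1$ are at most $1-\delta$. Since a reduced snc divisor is lc, we have $\delta\, a(F,Y,0)\le a_1(F)$ for every $F$. So the numbers $a(F_j,Y,0)$ are bounded.

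Every effective divisor on $Y$ has positive lc threshold. Therefore, for each nonzero rational function $h$, the integers $\ord_{F_j}(h)$ are bounded. Let $v(h)$ be their common value for most $j$. Then $v$ is a $\Z$-valued valuation of $k(X_1)$, trivial on $k$.

Take an affine open subset, of any birational model, which contains the centre of $v$. Its coordinate ring is finitely generated, so the $\ord_{F_j}$ are nonnegative on this ring for most $j$. It follows that, for any fixed $\Q$-Cartier divisor $G$ defined near the centre of $v$,
\begin{equation}\label{most}
v(G)=\ord_{F_j}(G)\quad\text{for most $j$.}
\end{equation}
Let $G_t$ be the difference of the pullbacks of $K_{X_1}+\Delta_1$ and $K_{X_t}+\Delta_t$ to a common resolution. Then $a_t(F)=a_1(F)+\ord_F(G_t)$ for every $F$. From \eqref{between} and \eqref{most} we get
$$
\alpha_t\le c+v(G_t)<\alpha .
$$
Since $\alpha_t\to\alpha$, the sequence $v(G_t)$ is bounded and not eventually constant. In particular, $v$ is nontrivial.

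\medskip
Step 3. We show that $v$ is divisorial. Starting from $Y_0=Y$, blow up the centre of $v$ repeatedly, each time first shrinking the variety around the generic point of the centre so that the centre is smooth. If the first $N$ centres have codimension at least $2$, then $v(K_{Y_N/Y})\ge N$, because $v$ takes integer values. By \eqref{most}, we then have $a(F_j,Y,0)>N$ for most $j$. So $N$ is bounded, and the centre eventually becomes a divisor $E$.

Thus $v=n\ord_E$ for a positive integer $n$. The sequence $a_t(E)=a_1(E)+v(G_t)/n$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
Suppose that $X_i\dashrightarrow X_{i+1}/Z$ is an infinite sequence of flips with respect to $K_{X_1}+\Delta_1$. Let $E$ be given by Lemma \ref{divisor}, and write $f\colon X_1\to Z$ for the contraction.

\medskip
Step 1. We find a common field of definition for the whole sequence. Choose the following data:
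\begin{itemize}
\item a projective log resolution $W\to X_1$ of $(X_1,B_1)$ on which $E$ is a smooth divisor, and a closed point $w\in E$;
\item a positive integer $m$ such that $m\Delta_1$ and $mB_1$ are integral, a rational $m$-canonical form $\omega$, and a Cartier divisor $N$ on $Z$ with $\ddiv(\omega)+mB_1=f^*N$;
\item Cartier divisors $L_1,\dots,L_\rho$ which span $N^1(X_1/Z)_\Q$.
\end{itemize}
Let $k_0\subset k$ be a finitely generated field over which these data, as well as $f$, $B_1$ and $\Delta_1$, are defined.

A small map over $Z$ between projective $\Q$-factorial varieties identifies their spaces $N^1(\,\cdot\,/Z)_\Q$. So for each $i$ there is an integral combination $L^{(i)}$ of the $L_j$ whose transform on $X_i$ is ample$/Z$. Then
\begin{equation}\label{proj}
X_i=\Proj_Z\bigoplus_{n\ge0}f_*\cO_{X_1}(nL^{(i)}).
\end{equation}
Hence $X_i$, the map $X_1\dashrightarrow X_i$, and $\Delta_i$ are all defined over $k_0$.

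Let $V_i$ be the centre of $E$ on $X_i$. There is a rational map $E\dashrightarrow V_i$ over $k_0$. By the Lang--Nishimura lemma, a proper variety which receives a rational map from a variety with a smooth rational point has a rational point. So we can choose $x_i\in V_i(k_0)$.

\medskip
Step 2. We choose the prime, using only the finite amount of data listed in Step 1. Let $K_W+B_W$ be the crepant pullback of $K_{X_1}+B_1$. Spread out the data over a finitely generated subring $R\subset k_0$ with fraction field $k_0$. After localising $R$, we may assume that:
\begin{itemize}
\item $X_1$, $Z$ and $W$ extend to flat projective $R$-schemes;
\item the fibres of the extension of $X_1$ are geometrically normal and integral;
\item the extension of $W$ is smooth with geometrically integral fibres, and the extension of $B_W$ has relative snc support;
\item the resolution is birational on each fibre;
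\item $N$ and the $L_j$ extend to Cartier divisors, and $\ddiv(\omega)+mB_W$ is still the pullback of $N$.
\end{itemize}

By Cassels' embedding theorem \cite{C}, there are infinitely many primes $p$ for which there is an embedding $k_0\subset\Q_p$ with $R\subset\Z_p$. Fix one such $p$, large enough for Conjectures \ref{fg} and \ref{volume}. Base change gives morphisms $\cW\to\cX_1\to\cZ$ over $\Z_p$. The divisor $\cB_W+\cW_p$ has snc support, and the coefficients of $\cB_W$ are less than $1$. So $(\cX_1,\cB_1)$ is a model, and it is crepant birational to $(\cW,\cB_W)$.

\medskip
Step 3. We show that $C:=\vol(\cX_1,\cB_1)$ is finite. Write $\cB_W=\sum b_jS_j$. For a set $J$ of indices, let $S_J^\circ\subset\cW_p$ be the set of points which lie on $S_j$ exactly when $j\in J$.

Let $K/\Q_p$ be finite with residue field $\mathbb F_q$ and maximal ideal $\mathfrak m$. By Hensel's lemma, the points of $\cW(\cO_K)$ with a given reduction in $\cW(\mathbb F_q)$ form a polydisc $\mathfrak m^d$. We can choose its coordinates so that the $S_j$ through the reduction are coordinate hyperplanes. For $b<1$ we have
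$$
\int_{\mathfrak m}|z|^{-b}\,dz=\frac1q\cdot\frac{q-1}{q^{1-b}-1}.
$$
Hence the total mass of $\mu_K$ is
$$
q^{-d}\sum_J\#S_J^\circ(\mathbb F_q)\prod_{j\in J}\frac{q-1}{q^{1-b_j}-1}.
$$
There is a constant $c_0$, independent of $q$, such that $\#S_J^\circ(\mathbb F_q)\le c_0q^{d-|J|}$ for all $J$. Therefore
$$
C\le c_0\sum_J\prod_{j\in J}\frac1{p^{1-b_j}-1}<\infty .
$$

\medskip
Step 4. We construct a model of each $(X_i,B_i)_{\Q_p}$ with volume $C$, where $B_i$ is the transform of $B_1$. Let $L$ be the extension of $L^{(i)}$ to $\cX_1$. It is Cartier and big$/\cZ$. By Conjecture \ref{fg},
$$
\cX_i=\Proj_\cZ\bigoplus_{n\ge0}f_*\cO_{\cX_1}(nL)
$$
is a normal flat projective $\Z_p$-scheme. By \eqref{proj}, its generic fibre is $(X_i)_{\Q_p}$. (For $i=1$ we keep the model of Step 2.)

We check that every prime divisor on $\cX_i$ is a divisor on $\cX_1$. After replacing $L$ by a multiple, the algebra is generated in degree one. Let $g\colon\mathcal Y\to\cX_1$ and $h\colon\mathcal Y\to\cX_i$ be the maps from the normalised blowup of the relative base ideal of $L$. Then $g^*L=h^*H+\Phi$, where $H$ is ample$/\cZ$ and $\Phi\ge0$. For $n\gg0$, the divisors $nH$ and $nL$ have the same sections over $\cZ$.

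Suppose that a prime divisor $\Gamma$ is exceptional for $g$ but not for $h$. Then $h_*\cO_{\mathcal Y}(\Gamma)$ strictly contains $\cO_{\cX_i}$. So, for $n\gg0$, the divisor $nh^*H+\Gamma$ has more sections over $\cZ$ than $nH$. But $g_*(nh^*H+\Gamma)\le nL$, so all these sections are sections of $nL$. This is a contradiction.

It follows that the special fibre of $\cX_i$ is the transform of the special fibre of $\cX_1$, and has multiplicity one. It also follows that, on $\cX_i$, the divisor $\ddiv(\omega)+m\cB_i$ is the pullback of $N$. Hence $K_{\cX_i}+\cB_i$ is $\Q$-Cartier, and $(\cX_i,\cB_i)$ is crepant birational to $(\cX_1,\cB_1)$. The same holds after adding $\ddiv(p)$ to both boundaries. So $(\cX_i,\cB_i)$ is a model, and
$$
\vol(x_i,\cX_i,\cB_i)\le\vol(\cX_i,\cB_i)=C .
$$

\medskip
Step 5. Apply Conjecture \ref{volume} to the points $x_i$. Cartier indices do not change under field extensions. So there is $r$, independent of $i$, such that $r!\,m(K_{X_i}+\Delta_i)$ is Cartier at $x_i$. It is then Cartier at the generic point of $V_i$. Therefore
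$$
a_i(E)\in\frac{1}{r!\,m}\,\Z\qquad\text{for all $i$.}
$$
The sequence $a_i(E)$ is nondecreasing and bounded, so it is eventually constant. This contradicts the choice of $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
For a small rational $\epsilon>0$, the pair $(X_1,B_1+\epsilon D_1)$ is klt. A sequence of $D_1$-flops$/Z$ is a sequence of flips$/Z$ for this pair, so Theorem \ref{theorem} applies.
\end{proof}

\begin{exa}\label{example}
The local volume grows at least linearly with $r$ in the following two families of $\mu_r$-quotients. Here the boundary is zero, and the actions are assumed to be free in codimension one.

Let $\cX$ be locally the toric scheme $\mathbb A^d/\mu_r$, with lattice $\Lambda\supset\Z^d$ of index $r$. The $\Q_p$-points of the torus with valuation vector $u\in\Lambda\cap\mathbb R_{>0}^d$ reduce to the origin. They form a set of measure $(1-1/p)^dp^{-(u_1+\dots+u_d)}$. There are $r$ vectors of $\Lambda$ in $(0,1]^d$. So the volume at the origin is at least $r(1-1/p)^dp^{-d}$.

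Next let $\cX$ be locally $\{xy=h(z_2,\dots,z_d)\}/\mu_r$, where $p\nmid r$, the action is diagonal, the equation is semi-invariant, $h(0)=0$, and $h$ is nonzero modulo $p$. Use $x,z_2,\dots,z_d$ as torus coordinates, and let $\Lambda$ be the corresponding lattice. The measure is defined by $dx\wedge dz_2\wedge\dots\wedge dz_d/x$. A point with valuation vector in $(0,1]\times(1,2]^{d-1}$ reduces to the origin, because $y=h/x$ has positive valuation. There are $r$ such vectors in $\Lambda$. So the volume at the origin is at least $r(1-1/p)^dp^{-2(d-1)}$, however singular $h$ is.
\end{exa}

\begin{rem}
For a given sequence of flips, the proof uses the two conjectures at only one prime, and only for the crepant models of one pair.
\end{rem}

\begin{rem}
The Calabi--Yau assumption is used only to produce models of bounded volume. Lemma \ref{divisor}, the descent in Step 1, and Step 5 apply to any sequence of klt flips. So Conjecture \ref{volume} implies the termination of any such sequence which, over one sufficiently large prime, has models of bounded volume. We do not know whether such models exist in general: to extend a flip of the generic fibre, one may have to modify curves in the special fibre on which the log canonical divisor is positive.
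\end{rem}

\end{document}
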